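# The spectral radius of biased random walks: all possible profiles, rigidity, and a Cayley graph with zero speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Sidoravicius, Song, Wang and Xiang proved that the spectral radius $\rho(\lambda)$ of the $\lambda$-biased random walk on an infinite graph is continuous and equals $1$ at the critical bias $\lambda_c$. We determine exactly which functions occur as $\rho$, for each finite value of $\lambda_c$. We give a necessary and sufficient condition for continuity at $0$, and we extend their Kesten-type theorem beyond transitive graphs. We also construct Cayley graphs on which, for an interval of biases in $(1,\lambda_c)$, the spectral radius is $1$ and the walk is at distance $O(\log n)$ after $n$ steps.

## 1. Introduction

Graphs are simple, infinite, connected and locally finite, with a root $o$. Write $|x|$ for the distance from $o$ to $x$, and $S_n=\{x:|x|=n\}$. For $\lambda>0$, the biased walk $\mathrm{RW}_\lambda=(X_n)$ is the random walk with conductances
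$$c_\lambda(xy)=\lambda^{-\min(|x|,|y|)}.$$
Its spectral radius is $\rho_G(\lambda)=\limsup_n \mathbb P_o(X_n=o)^{1/n}$. There is a value $\lambda_c\in[1,\infty]$ such that the walk is transient for $\lambda<\lambda_c$ and recurrent for $\lambda>\lambda_c$.

Let $d_x^-,d_x^0,d_x^+$ count the neighbours of $x$ at distance $|x|-1,|x|,|x|+1$ from $o$, and let $d_x$ be their sum. Put
$$T(\lambda,b)=\frac{2\sqrt{\lambda b}}{\lambda+b}.$$
The regular tree has $\rho_{\mathbb T_d}(\lambda)=T(\lambda,d-1)$ for $\lambda\le d-1$.

### 1.1 Previous results

The main theorems of Shi, Sidoravicius, Song, Wang and Xiang [13] are the following.

* **(I)** $\rho_G$ is continuous on $(0,\infty)$, and $\rho_G(\lambda_c)=1$.
* **(II)** If $\rho_G$ is continuous at $0$, meaning $\rho_G(0+)=0$, then $G$ is bipartite and $d_x^+\ge1$ for all $x$. If $G$ is bipartite and $\inf_x d_x^+/d_x>0$, then $\rho_G(0+)=0$.
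* **(III)** If $G$ is $d$-regular and $\lambda<d-1$, then $\rho_G(\lambda)\ge\rho_{\mathbb T_d}(\lambda)$. For transitive $G$, equality forces $G\cong\mathbb T_d$.

I know of no later improvement of these general statements. Explicit computations for lattices and regular trees appear in [14, 16]. Lower bounds on spectral radii in terms of volume growth are classical; see Fujiwara [4].

At $\lambda=1$, the rigidity in (III) goes back to Kesten [6]. That case was extended to unimodular random graphs by Abért, Glasner and Virág [1], and to stationary random graphs by Frączyk [3]. Lyons and Peres [10] proved a version for arbitrary regular graphs in terms of cycle density.

On a Cayley graph, $\lambda_c$ is the exponential growth rate (Lyons [7]). Lyons, Pemantle and Peres [9] showed that on the lamplighter group the speed is positive for all $1<\lambda<\lambda_c$, although it vanishes at $\lambda=1$. See also Revelle [12] and the account in [2]. Their result raised the question whether the speed is positive on $(1,\lambda_c)$ for every Cayley graph (see [8, 9]).

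### 1.2 New results

Consider the functions
$$r_{\eta,\alpha,\beta}(\lambda)=\frac{\eta+2\sqrt\lambda}{\eta+\alpha+\beta\lambda},\qquad \eta\ge0,\quad \alpha,\beta>0,\quad \alpha\beta\ge1. \tag{1}$$
They take values in $(0,1]$. An **envelope** is the pointwise supremum of a nonempty family of such functions.

The first theorem replaces (I) by a characterization.

**Theorem 1.** For every rooted graph, $\rho_G$ is an envelope. Moreover, let $1\le L<\infty$ and $\rho:(0,\infty)\to(0,1]$.

* (a) There is a rooted graph with $\rho_G=\rho$ and $\lambda_c=L$ if and only if $\rho$ is an envelope and $\rho=1$ on $[L,\infty)$.
* (b) There is a bipartite such graph if and only if $\sqrt\lambda/\rho(\lambda)$ is concave and $\rho=1$ on $[L,\infty)$.

The realizing graphs have unbounded degrees and satisfy $d_x^+\ge1$ everywhere. I do not treat realization with $\lambda_c=\infty$.

**Corollary 2.** For every rooted graph the following hold.

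* (a) The function $t\mapsto\log\rho_G(e^t)+t^2/8$ is convex, and $1/8$ is the best universal constant. In particular, $\rho_G$ is locally Lipschitz and is differentiable outside a countable set.
* (b) Define $b(\lambda)\ge\lambda$ by $\rho_G(\lambda)=T(\lambda,b(\lambda))$. Then $b$ is nondecreasing.
* (c) If $\lambda\le\lambda_c<\infty$, then $\rho_G(\lambda)\ge T(\lambda,\lambda_c)$. In particular, $\rho_G(\lambda_c)=1$ and $\rho_G'(\lambda_c)=0$.

Graphs with degrees at most $d$ have $\lambda_c\le d-1$, so (c) contains the inequality in (III).

Next we close the gap in (II). A **pair** consists of sets $A\subset S_n$ and $B\subset S_{n+1}$, for some $n$, joined by $e(A,B)\ge1$ edges. Write $d^\pm(A)=\sum_{x\in A}d_x^\pm$. A pair is **$K$-tight** if
$$d^+(A)+d^-(B)\le K\,e(A,B)\qquad\text{and}\qquad d^-(A)\,d^+(B)\le K\,e(A,B)^2.$$

**Theorem 3.** We have $\rho_G(0+)=0$ if and only if $G$ is bipartite and, for every $K$, there is $\delta>0$ such that all $K$-tight pairs satisfy $d^+(B)\ge\delta\,e(A,B)$.

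In (II), the necessary condition is not sufficient and the sufficient condition is not necessary. The limit $\rho_G(0+)$ need not exist.

The next theorem strengthens the rigidity in (III). A random rooted graph is *stationary* if its law is unchanged when the root takes one step of simple random walk. Unimodular random regular graphs are stationary.

**Theorem 4.** Let $G$ be $d$-regular, $d\ge3$. If $\rho_G(\lambda)=\rho_{\mathbb T_d}(\lambda)$ for some $\lambda\in(0,d-1)$, then
$$|S_n|\ \ge\ \frac{d-1-\lambda}{2(d-1)}\cdot d(d-1)^{n-1}\qquad(n\ge1). \tag{2}$$
If $G$ is also quasi-transitive, then $G\cong\mathbb T_d$. A stationary random $d$-regular graph almost surely either is $\mathbb T_d$ or satisfies $\rho_G(\lambda)>\rho_{\mathbb T_d}(\lambda)$ for all $\lambda\in(0,d-1)$.

Finally, the spectral radius can equal $1$ on an interval well below $\lambda_c$ even for Cayley graphs.

**Theorem 5.** Let $q$ be a prime power and $\lambda_q=q^2/(q+1)$. The group $(\mathbb Z/(q^2+q+1))\wr\mathbb Z$ has a Cayley graph $G_q$ of degree $2q+2$ with the following properties.

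* (a) $q+1<\lambda_c<q+2$.
* (b) $\{\lambda:\rho_{G_q}(\lambda)=1\}=[1,\lambda_q]\cup[\lambda_c,\infty)$.
* (c) For $1<\lambda<\lambda_q$, the walk is transient and $|X_n|=O(\log n)$ almost surely.
* (d) For $\lambda\in(0,1)\cup(\lambda_q,\lambda_c)$, we have $\liminf|X_n|/n>0$ almost surely.

So the speed question has a negative answer, already for a $6$-regular Cayley graph of $(\mathbb Z/7)\wr\mathbb Z$ and $1<\lambda<4/3$. For large $q$, the zero-speed interval covers all of $(1,\lambda_c)$ except an interval of length less than $3$.

## 2. The variational formula

The reversible measure is $\mu_\lambda(x)=\lambda^{-|x|}m_\lambda(x)$, where
$$m_\lambda(x)=d_x^++d_x^0+\lambda d_x^-.$$
We use two standard facts [11, Section 6.2].

* **Norm formula.** $\rho_G(\lambda)$ is the norm of the transition operator $P$ on $\ell^2(\mu_\lambda)$. It equals the supremum of $\langle PF,F\rangle/\langle F,F\rangle$ over nonzero, finitely supported $F\ge0$.
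* **Cheeger's inequality.** If $c_\lambda(\partial B)\ge\varepsilon\mu_\lambda(B)$ for some $\varepsilon>0$ and all finite $B$, where $\partial B$ is the edge boundary, then $\rho_G(\lambda)<1$.

Call an edge $xy$ *horizontal* if $|x|=|y|$ and *vertical* otherwise. Vertical edges are written with $|y|=|x|+1$. The graph is bipartite exactly when it has no horizontal edges. Throughout, $s=\sqrt\lambda$.

Substituting $F(x)=s^{|x|}f(x)$ in the norm formula gives
$$\rho_G(\lambda)=\sup_{f}\ \frac{2\sum_{\rm hor}f(x)f(y)+2s\sum_{\rm vert}f(x)f(y)}{\sum_x m_\lambda(x)f(x)^2}, \tag{3}$$
where $f\ge0$ is nonzero and finitely supported.

**Lemma 6.** $\rho_G$ is an envelope. If $G$ is bipartite, only functions (1) with $\eta=0$ are needed.

*Proof.* By perturbing $f$, we may restrict (3) to functions with $C:=\sum_{\rm vert}f(x)f(y)>0$. The denominator of (3) is
$$\sum_{\rm hor}\big(f(x)^2+f(y)^2\big)+\sum_{\rm vert}\big(f(x)^2+\lambda f(y)^2\big).$$
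So the quotient is $r_{\eta,\alpha,\beta}(\lambda)$, where
$$C\eta=2\sum_{\rm hor}f(x)f(y),\qquad C\alpha=\sum_{\rm hor}(f(x)-f(y))^2+\sum_{\rm vert}f(x)^2,\qquad C\beta=\sum_{\rm vert}f(y)^2.$$
These numbers do not depend on $\lambda$, and $\alpha\beta\ge1$ by Cauchy–Schwarz. ∎

The function $T(\lambda,\cdot)$ decreases strictly from $1$ to $0$ on $[\lambda,\infty)$. So each envelope $\rho$ determines a unique $b(\lambda)\ge\lambda$ with $\rho(\lambda)=T(\lambda,b(\lambda))$.

**Lemma 7.** For every envelope, $b$ is nondecreasing.

*Proof.* For $0<s<t$, the inequality $r_{\eta,\alpha,\beta}(s^2)>T(s^2,t^2)$ is equivalent to
$$(\eta+2s)(s^2+t^2)-2st(\eta+\alpha+\beta s^2)>0.$$
After division by $2s(t^2-s^2)$, this becomes
$$\frac{\eta(t-s)}{2s(t+s)}-\frac{t(\alpha-2t+\beta t^2)}{t^2-s^2}+\beta t-1>0. \tag{4}$$
Since $\alpha\beta\ge1$, we have $\alpha-2t+\beta t^2\ge0$. The left side of (4) is therefore nonincreasing in $s\in(0,t)$.

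Let $\lambda<\lambda'$ and $t^2>b(\lambda')$. Some member of the family exceeds $T(\cdot,t^2)$ at $\lambda'$. By (4) it also does so at $\lambda$. Hence $b(\lambda)<t^2$. Now let $t^2\downarrow b(\lambda')$. ∎

**Proof of Corollary 2.** The function $\log(\eta+2e^{t/2})$ is convex, and the second derivative of $\log(\eta+\alpha+\beta e^t)$ is at most $1/4$. So $\log r_{\eta,\alpha,\beta}(e^t)+t^2/8$ is convex, and suprema preserve convexity.

For $t\le t_c:=\log(d-1)$ we have $\log\rho_{\mathbb T_d}(e^t)=-\log\cosh((t-t_c)/2)$. Its second derivative tends to $-1/4$ at $t_c$, so the constant is optimal. This proves (a).

Part (b) follows from Lemmas 6 and 7. For $\lambda'>\lambda_c$, recurrence gives $\rho_G(\lambda')=1$, so $b(\lambda')=\lambda'$. Thus $b(\lambda)\le\lambda_c$ for $\lambda\le\lambda_c$. Equivalently,
$$0\le1-\rho_G(\lambda)\le\frac{(\sqrt{\lambda_c}-\sqrt\lambda)^2}{\lambda_c+\lambda},$$
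which gives (c). ∎

## 3. Proof of Theorem 1

Necessity in (a) follows from Lemma 6, Corollary 2(c) and recurrence above $\lambda_c$.

For (b), put $\psi=2\sqrt\lambda/\rho$. If $\rho$ is an envelope of functions with $\eta=0$, then $\psi$ is an infimum of affine functions, so it is concave.

Conversely, a concave $\psi$ is the infimum of its supporting lines $\alpha+\beta\lambda$. Since $\rho\le1$, each line dominates $2\sqrt\lambda$ on $(0,\infty)$. This forces $\alpha,\beta>0$ and $\alpha\beta\ge1$.

It remains to realize an arbitrary envelope $\rho$ that equals $1$ on $[L,\infty)$, using no horizontal edges when every $\eta$ is $0$. By Lemma 7,
$$\rho(\lambda)\ge T(\lambda,L)\ge s/\sqrt L\qquad(\lambda\le L). \tag{5}$$
We build a backbone with critical value $L$ and attach finite pieces that approximate the functions (1).

### Step 1. Parameters

Take all rational triples $(\eta',\alpha',\beta')$ with $0\le\eta'\le\eta$, $\alpha'>\alpha$ and $\beta'>\beta$ for some triple $(\eta,\alpha,\beta)$ in the family defining $\rho$. The function (1) is nondecreasing in $\eta$, so
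$$\frac{r_{\eta',\alpha',\beta'}}{r_{\eta,\alpha,\beta}}\le\max\Big(\frac{\eta'+\alpha}{\eta'+\alpha'},\frac\beta{\beta'}\Big)<1.$$
List these triples as $(\eta_k,\alpha_k,\beta_k)_{k\ge1}$, each appearing infinitely often. The corresponding functions $r_k$ satisfy
$$r_k\le(1-\varepsilon_k)\rho,\qquad \sup_k\,(1-1/k)\,r_k=\rho \tag{6}$$
for some constants $\varepsilon_k>0$.

### Step 2. The backbone

Take disjoint sets $U_n$ of sizes $N_n=\lceil(n+1)^3L^{n/2}\rceil$, with $U_0=\{o\}$. Join every vertex of $U_n$ to every vertex of $U_{n+1}$, and give $U_n$ the level $n$. With $N_{-1}=0$, we claim that
$$2sN_n+sn\le\rho(\lambda)\,(N_{n+1}+\lambda N_{n-1})\qquad(n\ge0,\ \lambda\le L). \tag{7}$$

For $n=0$ this follows from (5) and $N_1\ge8\sqrt L$. For $n\ge1$, note that $g_n:=N_nL^{-n/2}$ lies in $[(n+1)^3,(n+1)^3+1]$. So $g_n$ increases and $g_{n+1}+g_{n-1}\ge2g_n+n$. By (5), the right side of (7) is at least
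$$2sL^{n/2}\,\frac{Lg_{n+1}+\lambda g_{n-1}}{L+\lambda}\ \ge\ sL^{n/2}(g_{n+1}+g_{n-1})\ \ge\ 2sN_n+sn.$$

### Step 3. The $k$-th piece

We drop the index $k$ from $\eta,\alpha,\beta,\varepsilon$. Choose a positive integer $n_0$ such that $n_j:=n_0\alpha^j$, $\eta n_j$ and $\beta n_j$ are integers for $0\le j\le k+1$. Choose an even integer $p>\eta$.

Take $p$ disjoint copies of the graph with layers of sizes $n_1,\dots,n_k$ in which consecutive layers are completely joined. Let $V_j$ be the union of the $j$-th layers. Its size $pn_j$ is even and exceeds $\eta n_j$, so we can place a simple $\eta n_j$-regular graph on $V_j$.

Give $V_j$ the level $\ell_k+j$, with $\ell_k$ chosen below. Add edges, called *links*, from each $x\in V_j$ to $U_{\ell_k+j\pm1}$ until
$$d_x^+=\alpha n_j,\qquad d_x^0=\eta n_j,\qquad d_x^-=\beta n_j.$$
This is possible because $n_{j+1}=\alpha n_j$ and $n_{j-1}=n_j/\alpha\le\beta n_j$.

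Set $\ell_0=0$. Choose $\ell_k>\ell_{k-1}+k$ so large that the links can be given distinct endpoints in the backbone, and so that
$$\ell_k\ge\frac{\sqrt L\,(\alpha+\beta)}{\varepsilon\alpha}. \tag{8}$$

Let $G$ be the resulting graph. Edges change the level by at most one, and every vertex other than $o$ has a neighbour one level lower. So the level of $x$ is $|x|$. Each backbone vertex meets at most one link. For $x\in V_j$ we have $m_\lambda(x)=(\eta+\alpha+\beta\lambda)n_j$.

### Step 4. The critical value

For $\lambda<L$, the unit flow spread evenly over the backbone has energy $\sum_n\lambda^n/(N_nN_{n+1})<\infty$. So the walk is transient.

For $n=\ell_k-1$, only backbone edges join $S_n$ to $S_{n+1}$. If $\lambda>L$, the conductances $\lambda^{-n}N_nN_{n+1}$ of these cutsets tend to $0$. So the walk is recurrent.

Hence $\lambda_c=L$, and $\rho_G=1=\rho$ on $[L,\infty)$.

### Step 5. The lower bound

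In (3), take $f=1/n_j$ on each layer $V_j$ of the $k$-th piece, and $f=0$ elsewhere. The denominator is $pk(\eta+\alpha+\beta\lambda)$ and the numerator is $pk\eta+2sp(k-1)$. Thus $\rho_G\ge(1-1/k)r_k$. By (6), $\rho_G\ge\rho$.

### Step 6. The upper bound

Let $\lambda\le L$. In the numerator of (3), use $2f(x)f(y)\le t^{-1}f(x)^2+tf(y)^2$ with the following choices of $t$.

| Edge $xy$ | $t$ |
|---|---|
| $x\in U_n$, $y\in U_{n+1}$ | $N_{n+1}/N_n$ |
| $x,y\in V_j$ | $1$ |
| $x\in V_j$, $y\in V_{j+1}$ | $\alpha$ |
| link with $x$ in the $k$-th piece and $y$ in the backbone | $\ell_k$ |

Links of the $k$-th piece end at levels at least $\ell_k$. So for $y\in U_n$, the total coefficient of $f(y)^2$ is at most $2sN_n+sn$. By (7), this is at most $\rho(\lambda)m_\lambda(y)$.

For $x\in V_j$, the total coefficient of $f(x)^2$ is at most
$$(\eta+2s)n_j+\frac{s(\alpha+\beta)n_j}{\ell_k}\ \le\ r_k(\lambda)m_\lambda(x)+\varepsilon\frac{s}{\sqrt L}\,\alpha n_j\ \le\ \rho(\lambda)m_\lambda(x),$$
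by (8), (6) and (5). Hence $\rho_G(\lambda)\le\rho(\lambda)$. ∎

**Example.** Let $Z$ be any relatively closed subset of $(0,\infty)$ containing $[L,\infty)$. Since $T(\cdot,b)=r_{0,\sqrt b,1/\sqrt b}$, there is a bipartite graph with $\lambda_c=L$ and
$$\rho_G(\lambda)=\sup_{b\in Z}T(\lambda,b)=\frac1{\cosh\big(\tfrac12\operatorname{dist}(\log\lambda,\log Z)\big)}. \tag{9}$$
So every such $Z$ occurs as the set $\{\rho_G=1\}$.

## 4. Proof of Theorem 3

If $xy$ is horizontal, then $f=\mathbf 1_{\{x,y\}}$ in (3) gives $\rho_G(\lambda)\ge2/(d_x+d_y)$ for $\lambda\le1$. So we may assume that $G$ is bipartite.

Define
$$\sigma_\lambda=\sup_{(A,B)}\frac{e(A,B)}{\lambda d^-(A)+d^+(A)+d^-(B)+\lambda^{-1}d^+(B)}. \tag{10}$$
The quotient is the total conductance between $A$ and $B$ divided by $\mu_\lambda(A\cup B)$. We claim that
$$2\sigma_\lambda\le\rho_G(\lambda)\le2\sqrt{2\sigma_\lambda}. \tag{11}$$

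The first inequality follows by taking $F=\mathbf 1_{A\cup B}$ in the norm formula.

The second uses the level-set argument from the proof of Cheeger's inequality. For finite $Z$, sum over $(Z\cap S_n,Z\cap S_{n+1})$ to see that the edges inside $Z$ have total conductance at most $2\sigma_\lambda\mu_\lambda(Z)$. Integrating over the level sets of $F^2$ gives
$$\sum_{xy}c_\lambda(xy)\min(F(x),F(y))^2\le2\sigma_\lambda\|F\|^2.$$
The same sum with $\max$ in place of $\min$ is at most $\|F\|^2$. By Cauchy–Schwarz, $\langle PF,F\rangle\le2\sqrt{2\sigma_\lambda}\|F\|^2$. This proves (11).

Suppose $\sigma_\lambda\not\to0$ as $\lambda\to0$. Then there are $C\ge1$, a sequence $\lambda_i\to0$, and pairs $(A_i,B_i)$ whose denominators in (10) at $\lambda_i$ are at most $Ce_i$, where $e_i=e(A_i,B_i)$. These pairs are $C^2$-tight, and $d^+(B_i)/e_i\le C\lambda_i\to0$. So the condition of the theorem fails.

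Conversely, suppose some $K$-tight pairs satisfy $d^+(B_i)/e_i\to0$. If $d^+(B_i)>0$, put $\lambda_i=d^+(B_i)/e_i$. Otherwise choose $0<\lambda_i\le1/i$ with $\lambda_id^-(A_i)\le Ke_i$. In both cases the denominator in (10) is at most $(2K+1)e_i$. Since $\lambda_i\to0$, we get $\sigma_\lambda\not\to0$. By (11), the criterion follows.

Now take $Z=\{1/k!:k\ge1\}\cup[1,\infty)$ in (9). The graph is bipartite and has $d_x^+\ge1$ everywhere. Yet at $0$ we have $\limsup\rho_G=1$ and $\liminf\rho_G=0$.

Finally, the sufficient condition in (II) implies $\rho_G(\lambda)=O(\sqrt\lambda)$, as shown in [13, Section 2.2]. Let $\rho(\lambda)=2\lambda^{1/4}/(1+\sqrt\lambda)$ for $\lambda\le1$, and $\rho(\lambda)=1$ for $\lambda\ge1$. Then $\sqrt\lambda/\rho$ equals $(\lambda^{1/4}+\lambda^{3/4})/2$ on the first range and $\sqrt\lambda$ on the second. The slopes agree at $1$, so this function is concave. By Theorem 1(b), $\rho$ is realized. It tends to $0$ at $0$ but is not $O(\sqrt\lambda)$. ∎

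## 5. Proof of Theorem 4

**The volume bound.** Put $\tau=\lambda/(d-1)\in(0,1)$, so that $\rho_G(\lambda)=2\sqrt\tau/(1+\tau)$. Let $e_n$ be the number of edges between $S_n$ and $S_{n+1}$, and let $w_n=e_n/(d-1)^n$. For $n\ge1$,
$$e_n\le(d-1)|S_n|\le(d-1)e_{n-1}.$$
So $w_n$ decreases from $w_0=d$ to a limit $w_\infty$.

Take $f(x)=(d-1)^{-|x|/2}u_{|x|}$ in (3). Horizontal edges contribute equally to the numerator and the denominator, so omitting them does not increase the quotient. Therefore
$$2\sqrt\tau\sum_nw_nu_nu_{n+1}\le\frac{2\sqrt\tau}{1+\tau}\sum_nw_n(u_n^2+\tau u_{n+1}^2).$$
Equivalently,
$$\sum_{n\ge0}w_n(u_n-u_{n+1})(u_n-\tau u_{n+1})\ge0.$$

Choose $u_0=(1+\tau)/2$ and $u_n=\min\{1,(2-n/N)_+\}$ for $n\ge1$. The term $n=0$ equals $-d(1-\tau)^2/4$. The other terms sum to
$$\frac1N\sum_{n=N}^{2N-1}w_n\Big((1-\tau)u_n+\frac\tau N\Big),$$
which tends to $w_\infty(1-\tau)/2$ as $N\to\infty$. Thus $w_\infty\ge d(1-\tau)/2$. Since $|S_n|\ge w_n(d-1)^{n-1}$, this proves (2).

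**Rigidity.** Let $\mathcal T$ be a spanning tree that preserves distances from $o$. Let $(Y_n)$ be non-backtracking random walk from $o$, and let $\mathcal E$ be the event that it uses only edges of $\mathcal T$. By (2),
$$\mathbb P(\mathcal E)=\lim_n\frac{|S_n|}{d(d-1)^{n-1}}>0.$$
This interpretation of the limit is familiar from Schreier graphs [5].

Let $\iota(x)$ be the supremum of the radii $R$ for which the ball of radius $R$ around $x$ is a tree. Fix $R$. By Lévy's zero–one law, almost surely on $\mathcal E$, for all large $n$,
$$\mathbb P(\mathcal E\mid Y_0,\dots,Y_n)>1-(d-1)^{-(2R+2)}.$$
For such $n$, every non-backtracking continuation of length $2R+2$ lies in $\mathcal T$. So every descendant of $Y_n$ in generations $1,\dots,2R+1$ has all its edges in $\mathcal T$. It follows that $\iota(Y_{n+R+1})\ge R$. Hence
$$\mathbb P\big(\iota(Y_n)\to\infty\big)>0. \tag{12}$$

If $G$ is not a tree, then $\iota$ is finite everywhere. If $G$ is also quasi-transitive, then $\iota$ is bounded, which contradicts (12).

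Now let $(G,o)$ be any stationary random $d$-regular graph. The $n$-step non-backtracking kernel is a polynomial in the simple random walk kernel, with coefficients that depend only on $n$ and $d$ and sum to $1$. So $\iota(Y_n)$ has the same law as $\iota(o)$. By Fatou's lemma, for every $R$,
$$\mathbb P\big(G\not\cong\mathbb T_d,\ \iota(Y_n)\to\infty\big)\le\mathbb P\big(R\le\iota(o)<\infty\big).$$
The right side tends to $0$ as $R\to\infty$. So (12) fails for almost every realization that is not a tree. For these realizations, equality in (III) holds for no $\lambda\in(0,d-1)$. ∎

## 6. Proof of Theorem 5

### 6.1 The graph and its word length

Put $a=q+1$, $h=q^2+q+1$ and $H=\mathbb Z/h$. By Singer's theorem [15], there is a set $D\subset H$ of size $a$ such that each nonzero element of $H$ is a difference of two elements of $D$ in exactly one way. For $q=2$, take $D=\{1,2,4\}\subset\mathbb Z/7$.

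Write elements of $H\wr\mathbb Z$ as $(\omega,x)$. Here $x\in\mathbb Z$ is the *cursor*, and $\omega$ assigns a *lamp* in $H$ to each edge of $\mathbb Z$, with finitely many lamps nonzero. The generators are $(z\mathbf 1_{\{0,1\}},1)$ for $z\in D$, together with their inverses.

A step to the right adds an element of $D$ to the lamp on the edge crossed, and a step to the left subtracts one. From now on we reverse the signs of the lamps on the negative half-line. Then each crossing away from $0$ adds an element of $D$, and each crossing towards $0$ subtracts one.

Call an edge of $\mathbb Z$ *inner* if it lies between $0$ and the cursor, and *outer* otherwise. "Beyond" means farther from $0$ on the same side. Define the *cost* of an edge as follows.

| Edge | Cost |
|---|---|
| inner, lamp in $D$ | $1$ |
| inner, lamp not in $D$ | $3$ |
| outer, with a nonzero lamp on it or beyond it | $2$ |
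| any other outer edge | $0$ |

**Lemma 8.** The word length of $(\omega,x)$ is the sum of the costs. A step changes only the cost of the edge crossed.

*Proof.* A path from $0$ to $x$ crosses each inner edge an odd number of times, and a single crossing leaves the lamp in $D$. It crosses each outer edge an even number of times, and it must cross that edge if a lamp on it or beyond it is nonzero. This gives the lower bound.

Conversely, take each edge with multiplicity equal to its cost. The resulting multigraph is connected, and its vertices of odd degree are $0$ and $x$ (there are none if $x=0$). So it has an Euler trail from $0$ to $x$. Since $D-D=H$, two or three crossings can produce any lamp value. This gives the upper bound, and also shows that the chosen elements generate the group.

A step across $e$ changes neither the lamp nor the inner or outer status of any other edge. If $e$ is beyond $e'$, then $e'$ is inner both before and after the step, so its cost depends only on its own lamp. This proves the second assertion. ∎

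Define
$$W=\frac a\lambda+\frac{q^2}{\lambda^3},\qquad \theta=\frac{h\lambda^{-2}}W=\frac{h\lambda}{a\lambda^2+q^2}.$$
Here $W$ is the sum of $\lambda^{-\rm cost}$ over the lamp values of an inner edge, and $h\lambda^{-2}$ is the corresponding sum for an outer edge of cost $2$. Since $a\lambda^2-h\lambda+q^2=(\lambda-1)(a\lambda-q^2)$,
$$\theta>1\ \text{ on }(1,\lambda_q),\qquad \theta<1\ \text{ outside }[1,\lambda_q].$$
When $\theta>1$, outer edges outweigh inner ones, and this will pull the cursor towards $0$.

Let $\lambda_*$ be the unique solution of $W=1$. We have $W>1$ at $\lambda=a$ and $W<1$ at $\lambda=a+1$, so $\sqrt h<a<\lambda_*<a+1$. By Lemma 8,
$$\sum_g\lambda^{-|g|}=\Big(1+\sum_{j\ge1}(h-1)h^{j-1}\lambda^{-2j}\Big)^2\sum_{x\in\mathbb Z}W^{|x|}.$$
This is finite for $\lambda>\lambda_*$, so the walk is then recurrent.

We will also use a consequence of the norm formula. The degree is bounded, so for some $C=C(q,\lambda)$,
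$$\mathbb P_o(|X_n|\le R)\le\rho_{G_q}(\lambda)^n\sqrt{\frac{\mu_\lambda\{g:|g|\le R\}}{\mu_\lambda(o)}}\le\rho_{G_q}(\lambda)^n\,C^{R+1}. \tag{13}$$

### 6.2 A spectral gap for $\lambda\in(0,1)\cup(\lambda_q,\lambda_*)$

In this range $\theta<1$ and $W>1$.

The *forward edge* of $g=(\omega,x)$ is $\{x,x+1\}$ if $x\ge0$, and $\{x-1,x\}$ if $x<0$. Call $g$ *clear* if all lamps on and beyond its forward edge are zero. For a constant $K\ge1$, put $\nu(g)=K\lambda^{-|g|}$ if $g$ is clear, and $\nu(g)=\lambda^{-|g|}$ otherwise.

Define a Markov kernel $Q$ that moves the cursor across the forward edge $e$ and resamples the lamp on $e$. Each value in $D$ has probability $\lambda^{-1}/W$, and each other value has probability $\lambda^{-3}/W$. A $Q$-move has length at most $3$ in $G_q$. By Lemma 8, each possible move satisfies
$$\lambda^{-|g|}Q(g,g')=\lambda^{-|g'|}\,\lambda^{-\operatorname{cost}_g(e)}/W.$$

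If the cursor of $g'$ is $0$ or $-1$, then $\nu Q(g')=0$. Otherwise $g'$ has $h$ preimages, one for each old lamp value.

* If $g'$ is not clear, then no preimage is clear, and $e$ has cost $2$ in each. So $\nu Q(g')=\theta\,\nu(g')$.
* If $g'$ is clear, then exactly one preimage is clear. There $e$ has cost $0$, and in the other preimages it has cost $2$. So $\nu Q(g')=\dfrac{K+(h-1)\lambda^{-2}}{KW}\,\nu(g')$.

For large $K$ we get $\nu Q\le(1-\varepsilon)\nu$ with $\varepsilon>0$. Hence, for every finite set $B$,
$$\nu\{g\in B:\operatorname{dist}(g,B^c)\le3\}\ \ge\sum_{g\in B,\ g'\notin B}\nu(g)Q(g,g')\ \ge\ \nu(B)-\nu Q(B)\ \ge\ \varepsilon\nu(B).$$
The degree is bounded, and $\nu$, $\mu_\lambda$ and $c_\lambda$ are comparable up to constants at bounded distances. So $c_\lambda(\partial B)\ge\varepsilon'\mu_\lambda(B)$ for some $\varepsilon'>0$ independent of $B$. By Cheeger's inequality, $\rho_{G_q}(\lambda)<1$.

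In particular, the walk is transient just below $\lambda_*$. So $\lambda_c=\lambda_*$, which proves (a). Taking $R=\delta n$ in (13) with $\delta$ small, and applying Borel–Cantelli, proves (d).

### 6.3 Logarithmic displacement for $1<\lambda<\lambda_q$

Now $\theta>1$. Run the walk in continuous time: each step that decreases the word length has rate $\lambda$, and each step that increases it has rate $1$. The jump chain is $\mathrm{RW}_\lambda$.

Put
$$u=\frac1{a\lambda},\qquad v=\frac{\lambda^{-1}-\theta}q,\qquad w=v+\frac\theta{a\lambda}.$$
Give each edge $e$ of $\mathbb Z$ the value
$$\phi(e)=\begin{cases}0&e\text{ outer, lamp zero},\\ v&e\text{ outer, lamp nonzero},\\ u&e\text{ inner, lamp in }D,\\ w&e\text{ inner, lamp not in }D.\end{cases}$$
This value changes only when $e$ is crossed.

**Lemma 9.** Let $e$ be adjacent to the cursor. The drift of $\phi(e)$ is at most $1$ if $e$ is outer, and at most $-\theta$ if $e$ is inner.

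*Proof.* There are $a$ steps across $e$. By Lemma 8, their rates are determined by the change in the cost of $e$.

*Outer, lamp zero.* Each step produces a lamp in $D$ and has rate at most $\lambda$. The drift is at most $a\lambda u=1$.

*Outer, lamp nonzero.* By the difference-set property, exactly one step produces a lamp in $D$. It changes the cost from $2$ to $1$. The other $q$ steps change it from $2$ to $3$. The drift is
$$\lambda(u-v)+q(w-v)=\frac1a-\frac1q+\theta\,\frac{a\lambda^2+q^2}{aq\lambda}=\frac{h-1}{aq}=1.$$

*Inner, lamp in $D$.* One step makes the lamp zero, and it has rate at least $1$. The other $q$ steps make the lamp nonzero and change the cost from $1$ to $2$. Since $u>0$, the drift is at most
$$-u+q(v-u)=qv-au=-\theta.$$

*Inner, lamp not in $D$.* Every step makes the lamp nonzero and changes the cost from $3$ to $2$. The drift is $a\lambda(v-w)=-\theta$. ∎

**Lemma 10.** There is $p>0$ such that, for every $k\ge1$ and every starting state with cursor $k$, the cursor hits $0$ before $k+1$ with probability at least $p$.

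*Proof.* Suppress all jumps of the cursor from $k$ to $k+1$, and stop when the cursor hits $0$. This modified chain has finitely many accessible states and stops in finite expected time. Let $\Lambda$ be the total time that its cursor spends at $k$.

Put
$$\Phi=\sum_{j=1}^k\theta^{\,j-k}\phi(\{j-1,j\}).$$
Since $\theta>1$, we have $|\Phi|\le M$, where $M=\max(|u|,|v|,|w|)\,\theta/(\theta-1)$ does not depend on $k$.

When the cursor is at $j$ with $1\le j<k$, Lemma 9 bounds the drift of $\Phi$ by $-\theta\cdot\theta^{j-k}+\theta^{j+1-k}=0$. When the cursor is at $k$, the drift is at most $-\theta$. Dynkin's formula gives $\mathbb E\Lambda\le2M/\theta$.

The original chain can be coupled to agree with the modified one until an independent exponential clock rings. This clock runs only while the cursor is at $k$. Its rate is determined by the lamps beyond $k$, which do not change, and is at most $a\lambda$. By Jensen's inequality, the probability in question is at least
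$$\mathbb E\,e^{-a\lambda\Lambda}\ \ge\ e^{-2a\lambda M/\theta}=:p.\qquad∎$$

The same bound holds on the negative side by symmetry. Within one excursion of the cursor from $0$, apply the strong Markov property at the first visits to distances $1,\dots,N$. Whatever the lamps are at its start, the excursion reaches distance $N+1$ with probability at most $(1-p)^N$.

At most $n$ excursions begin during the first $n$ steps. As long as the cursor has stayed in $[-N,N]$, Lemma 8 bounds the word length by $6N$. Therefore
$$\mathbb P_o\Big(\max_{i\le n}|X_i|>6N\Big)\le n(1-p)^N. \tag{14}$$
Take $N=\lceil3p^{-1}\log n\rceil$. The right side is at most $n^{-2}$, so Borel–Cantelli gives $|X_n|=O(\log n)$ almost surely. The walk is transient because $\lambda_q<\lambda_c$. This proves (c).

With the same $N$, comparing (14) with (13) for $R=6N$ forces $\rho_{G_q}(\lambda)=1$. By continuity, $\rho_{G_q}=1$ on $[1,\lambda_q]$. Together with Section 6.2 and Theorem 1, this proves (b). ∎

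**Remark.** There are also nonamenable examples. Take $q\ge3$ and $2<\lambda<\lambda_q$, and consider the Cartesian product $G_q\times\mathbb T_3$, which is a nonamenable Cayley graph. The two coordinates of the continuous-time walk are independent biased walks. The first is transient and satisfies (14). The distance to the root in the second is a reflected walk with negative drift, so its maximum over $n$ steps is $O(\log n)$ almost surely. Hence $\mathrm{RW}_\lambda$ on the product is transient, and $|X_n|=O(\log n)$ almost surely.

## References

1. M. Abért, Y. Glasner, B. Virág, *The measurable Kesten theorem*, Ann. Probab. 44 (2016).
2. I. Benjamini, G. Blachar, A. Yadin, *Phase transition for recurrence of stationary random walks on lamplighter groups*, arXiv:2510.06441.
3. M. Frączyk, *Kesten's theorem for uniformly recurrent subgroups*, arXiv:1801.09132.
4. K. Fujiwara, *Growth and the spectrum of the Laplacian of an infinite graph*, Tohoku Math. J. 48 (1996).
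5. R. Grigorchuk, V. Kaimanovich, T. Nagnibeda, *Ergodic properties of boundary actions and the Nielsen–Schreier theory*, Adv. Math. 230 (2012).
6. H. Kesten, *Symmetric random walks on groups*, Trans. Amer. Math. Soc. 92 (1959).
7. R. Lyons, *Random walks and the growth of groups*, C. R. Acad. Sci. Paris Sér. I 320 (1995).
8. R. Lyons, *Phase transitions on nonamenable graphs*, J. Math. Phys. 41 (2000).
9. R. Lyons, R. Pemantle, Y. Peres, *Random walks on the lamplighter group*, Ann. Probab. 24 (1996), 1993–2006.
10. R. Lyons, Y. Peres, *Cycle density in infinite Ramanujan graphs*, Ann. Probab. 43 (2015).
11. R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
12. D. Revelle, *Biased random walk on lamplighter groups and graphs*, J. Theoret. Probab. 14 (2001).
13. Z. Shi, V. Sidoravicius, H. Song, L. Wang, K. Xiang, *On spectral radius of biased random walks on infinite graphs*, arXiv:1805.01611.
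14. Z. Shi, V. Sidoravicius, H. Song, L. Wang, K. Xiang, *Uniform spanning forests associated with biased random walks on Euclidean lattices*, arXiv:1805.01615.
15. J. Singer, *A theorem in finite projective geometry and some applications to number theory*, Trans. Amer. Math. Soc. 43 (1938).
16. H. Song, *Spectral radius of biased random walks on regular trees*, arXiv:2207.06685.
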